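# A short proof that burning money helps in bilateral trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Nisan and Shaulker proved that in bilateral trade with independent values, a randomized dominant-strategy mechanism that burns money can give each trader arbitrarily more surplus than any budget-balanced one. We give a short, self-contained proof. It rests on one rule: *trade with probability $b^{\delta/(1-\delta)}$ if $s\le\delta b$*, where $s$ and $b$ are the seller's and the buyer's values. Checking that this rule runs no deficit takes one line. We also give short proofs of the other two theorems of their paper.

## 1. Introduction

### Model

We use the model of [BNS26]. A seller and a buyer have private values $s,b\in[0,1]$ for an item that the seller owns. A mechanism consists of three measurable functions on $[0,1]^2$: the trade probability $x$, the buyer's expected payment $p_B$, and the seller's expected receipt $p_S$. The surpluses of the two traders are
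$$u_B=bx-p_B,\qquad u_S=p_S-sx .$$

Throughout, **every mechanism is required to be dominant-strategy incentive compatible and individually rational.** That is, truthful reporting maximizes each trader's expected surplus whatever the other reports, and $u_B,u_S\ge0$ at every profile $(s,b)$.

A mechanism is *weakly budget balanced* (WBB) if $p_B\ge p_S$ at every profile; the difference is burned. It is *strongly budget balanced* (SBB) if $p_B=p_S$ at every profile.

Given a prior on $(s,b)$, the objectives are as follows.

| Counting only the traders | Counting burned money too | First best |
|---|---|---|
| traders' surplus $\mathbb E[u_B+u_S]$ | gains from trade $\mathbb E[(b-s)x]$ | $\mathbb E(b-s)_+$ |
| traders' utility $\mathbb E[s+u_B+u_S]$ | welfare $\mathbb E[s+(b-s)x]$ | $\mathbb E\max(s,b)$ |

### Known results

SBB mechanisms are essentially lotteries over posted prices (Hagerty and Rogerson [HR87], Čopič and Ponsatí [ČP16]; see also [LSD+26]). They guarantee no constant fraction of the first-best gains with independent values [BD14], or of the first-best welfare with correlated values [DS24].

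Burning money does not help deterministic mechanisms [DK15]. Schwartz and Wen [SW18] showed that it can help randomized mechanisms when values are correlated. Babaioff, Nisan and Shaulker settled the independent case. Their main theorem is the following.

**Theorem 1** ([BNS26]). *For every $\varepsilon>0$ there are independent distributions of $s$ and $b$, and a WBB mechanism $M$, such that every SBB mechanism $M'$ satisfies*
$$\varepsilon\cdot\min\big\{\mathbb E\,u_B^{M},\ \mathbb E\,u_S^{M}\big\}\;>\;\mathbb E\big[u_B^{M'}+u_S^{M'}\big].$$

This is the strongest form stated in [BNS26]. Since surpluses are nonnegative, it gives an unbounded gap both for the traders' total surplus and for each trader separately.

### What is new

Our contribution is a simpler proof of Theorem 1. To our knowledge, the only previous proof is the one in [BNS26], which proceeds as follows.

- It builds a step-function mechanism on a grid, with perturbed thresholds and a growth factor defined by a maximum over pairs of grid points. It then verifies the budget constraint on every cell.
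- It controls the growth factor through a "separation grid" condition, checked by cases for a two-sided geometric grid.
- Its basic profiles leave the traders no surplus, so it analyzes a second level of overlapping profiles.
- It cites the posted-price characterization to bound SBB mechanisms.

Lemma 1 below replaces the first three steps by a closed-form mechanism and two elementary integrals. Lemma 2 replaces the last step by a short direct argument. The only result we quote is Myerson's lemma.

We keep three ideas from [BNS26]: comparing mechanisms on disjoint intervals, obtaining independence from opposite exponential weights (Lemma 3), and exchanging the traders by a reflection.

Section 3 derives the remaining two theorems of [BNS26] in a few more lines. It also shows that the separation is as extreme as possible: burning money can give the traders a $1-\varepsilon$ fraction of the first best while SBB mechanisms give at most an $\varepsilon$ fraction. The fraction stated in [BNS26] is $1/8$.

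## 2. Proof of Theorem 1

Call $x$ *monotone* if it is nondecreasing in $b$ and nonincreasing in $s$. Myerson's lemma [Mye81] says that incentive compatibility holds if and only if $x$ is monotone and
$$u_B(s,b)=u_B(s,0)+\int_0^b x(s,z)\,dz,\qquad u_S(s,b)=u_S(1,b)+\int_s^1x(z,b)\,dz .$$
The condition $p_B\ge p_S$ is equivalent to
$$u_B+u_S\le(b-s)\,x. \tag{1}$$
With individual rationality, (1) forces $x=0$ when $s>b$, and $u_B=u_S=0$ when $s\ge b$. So in every WBB mechanism
$$u_B(s,b)=\int_0^b x(s,z)\,dz,\qquad u_S(s,b)=\int_s^1x(z,b)\,dz. \tag{2}$$

Thus **a WBB mechanism is the same as a monotone $x:[0,1]^2\to[0,1]$ whose integrals (2) satisfy (1).** It is SBB when (1) is always an equality.

By an *interval* we mean a closed subinterval of $[0,1]$ of positive length. We identify a profile $(s,b)$ having $s<b$ with the interval $I=[s,b]$. We write $x(I)$, $u_B(I)$ and so on, and $|I|=b-s$.

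### The mechanism

**Lemma 1.** *For every $n\ge 1$ and $\theta\in(0,1)$ there are a WBB mechanism and $n$ disjoint intervals $I_i=[s_i,b_i]\subset(0,\tfrac12)$ such that $u_B(I_i)\ge\theta b_i$ for all $i$.*

*Proof.* Let $0<\delta<\frac12$ and $\alpha=\delta/(1-\delta)$, so that $\frac1{1+\alpha}=1-\delta$. Define the monotone rule
$$x(s,b)=\begin{cases}b^{\alpha}&\text{if }s\le\delta b,\\ 0&\text{otherwise.}\end{cases}$$
If $s>\delta b$, both sides of (1) are zero. If $s\le\delta b$, then
$$u_B+u_S\;\le\;\int_0^b z^\alpha\,dz+\int_s^{\delta b}b^\alpha\,dz\;=\;(1-\delta)b\cdot b^\alpha+(\delta b-s)\,b^\alpha\;=\;(b-s)\,x .$$
So $x$ is a WBB mechanism.

For $i=1,\dots,n$, let $b_i=\delta^{3i}$ and $s_i=\delta^{3i+2}$. These intervals are disjoint and lie in $(0,\frac12)$. We have $s_i\le\delta z$ exactly when $z\ge\delta b_i$, so
$$u_B(I_i)=\int_{\delta b_i}^{b_i}z^\alpha\,dz\;\ge\;(1-\delta)\,\delta^{(3n+1)\alpha}\cdot b_i .$$
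As $\delta\to0$ we have $\alpha\ln\delta\to0$, so the coefficient of $b_i$ tends to $1$. Choose $\delta$ small enough that it is at least $\theta$. ∎

To see where the rule comes from, offer the seller the price $\delta b$. A buyer who faces the trade probability $b^\alpha$ pays at least a $\delta$ fraction of his value per unit traded, which covers that price. And $b^\alpha$ is so flat that it stays near $1$ across many powers of $\delta$.

### Budget-balanced mechanisms

The next lemma is immediate for a lottery over posted prices, because a price lies in at most one of the intervals. We prove it directly for all SBB mechanisms.

**Lemma 2.** *If $x$ is an SBB mechanism and $I_1,\dots,I_m$ are disjoint intervals, then $\sum_k x(I_k)\le1$.*

*Proof.* Assume $m\ge2$. Since $x$ vanishes when the seller's value exceeds the buyer's, equality in (1) says that for $s<b$,
$$x(s,b)=\frac1{b-s}\int_s^b\big(x(s,z)+x(z,b)\big)\,dz .$$
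In words, *cutting an interval at a uniformly random point preserves the sum of $x$ over the pieces, in expectation.*

Draw independent uniform points $z_1,\dots,z_N\in[0,1]$. For an interval $I$, let $X(I)$ be the sum of $x$ over the pieces into which these points cut $I$. Given the earlier points and the piece in which a new point lands, the new point is uniform in that piece. By induction on $N$, therefore, $\mathbb E X(I)=x(I)$.

Suppose that every gap between consecutive intervals $I_k$ contains one of the points. Then distinct pieces of $I_1,\dots,I_m$ lie inside distinct pieces of $[0,1]$. By monotonicity, enlarging an interval cannot decrease $x$, so $\sum_kX(I_k)\le X([0,1])$.

The supposition fails with probability at most $m(1-g)^N$, where $g>0$ is the length of the shortest gap. In that event $\sum_kX(I_k)\le N+m$, since there are at most $N+m$ pieces. Taking expectations,
$$\sum_kx(I_k)\le x(0,1)+(N+m)\,m\,(1-g)^N .$$
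Let $N\to\infty$ and use $x(0,1)\le1$. ∎

### The prior

**Lemma 3.** *For any disjoint intervals $I_1,\dots,I_m$ there are independent distributions of $s$ and $b$, and a constant $C>0$, such that every function $h$ with $0\le h(s,b)\le(b-s)_+$ satisfies*
$$\sum_k\frac{h(I_k)}{|I_k|}\;\le\;\frac{\mathbb E\,h}{C}\;\le\;1+\sum_k\frac{h(I_k)}{|I_k|}.$$

*Proof.* Number the intervals $I_k=[s_k,b_k]$ from left to right, and let $0<t<1$. Independently, let $s=s_k$ with probability proportional to $t^{-k}$, and let $b=b_\ell$ with probability proportional to $t^\ell/|I_\ell|$. With $C$ the normalizing constant,
$$\frac{\mathbb E\,h}{C}=\sum_{k,\ell}t^{\ell-k}\,\frac{h(s_k,b_\ell)}{|I_\ell|}.$$
The terms with $k=\ell$ give the sum in the statement. The terms with $k>\ell$ vanish, because $s_k>b_\ell$. The terms with $k<\ell$ are nonnegative and total at most $tm\sum_\ell1/|I_\ell|$, because $h\le1$. Choose $t$ so that this is at most $1$. ∎

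By (1) and individual rationality, Lemma 3 applies to $u_B$, $u_S$ and $(b-s)x$ for every WBB mechanism.

### Proof of Theorem 1

Fix an integer $n>8/\varepsilon$. Take $x$ and $I_1,\dots,I_n$ from Lemma 1 with $\theta=\frac12$.

The reflection $(s,b)\mapsto(1-b,1-s)$ preserves $b-s$. The reflected rule $x^*(s,b)=x(1-b,1-s)$ is monotone, and substituting $z\mapsto1-z$ in (2) gives
$$u_B^*(s,b)=u_S(1-b,1-s),\qquad u_S^*(s,b)=u_B(1-b,1-s).$$
So $x^*$ also satisfies (1). Let $M$ run $x$ or $x^*$ according to a fair coin. It is a WBB mechanism, because (1) and (2) are linear in $x$.

Under $M$, the buyer's surplus at $I_i$ is at least $|I_i|/4$. Likewise, the seller's surplus at the reflected interval $I_i^*=[1-b_i,1-s_i]\subset(\frac12,1)$ is at least $|I_i^*|/4$.

The $2n$ intervals $I_i,I_i^*$ are disjoint. Use the independent prior that Lemma 3 provides for them. Its lower bound gives
$$\mathbb E\,u_B^M\ge nC/4,\qquad \mathbb E\,u_S^M\ge nC/4 .$$
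Now let $M'$ be any SBB mechanism, with trade probability $x'$. The upper bound of Lemma 3, followed by Lemma 2, gives
$$\mathbb E\big[u_B^{M'}+u_S^{M'}\big]=\mathbb E[(b-s)x']\le C\Big(1+\sum_{i=1}^n\big(x'(I_i)+x'(I_i^*)\big)\Big)\le2C .$$
Since $\varepsilon nC/4>2C$, the theorem follows. ∎

## 3. The other results of Babaioff, Nisan and Shaulker

This section is not needed for Theorem 1.

### Almost all of the first best, against almost none

Part (b) below implies the second theorem of [BNS26], the unbounded gap in traders' utility for correlated values.

**Theorem 2.** *For every $\varepsilon>0$ there is a WBB mechanism $M$ with the following properties.*

*(a) For some independent prior, the traders' surplus is more than a $1-\varepsilon$ fraction of the first best under $M$, and less than an $\varepsilon$ fraction under every SBB mechanism.*

*(b) For some correlated prior, the same holds for the traders' utility.*

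*Proof.* Take $M$ and $I_1,\dots,I_n$ from Lemma 1.

(a) Use the prior of Lemma 3. Taking $h=(b-s)_+$ shows that the first best lies between $nC$ and $(n+1)C$. Under $M$, the buyer alone gets at least $\theta nC$. By Lemmas 2 and 3, an SBB mechanism gives the traders at most $2C$. So the two fractions are at least $\theta n/(n+1)$ and at most $2/n$.

(b) Give the profile $I_i$ probability $C/b_i$, where $C$ normalizes. The first best is $nC$, and $M$ gives the traders at least $\theta nC$. By (1), $\theta b_i\le b_i-s_i$, so $s_i/b_i\le1-\theta$. By Lemma 2, an SBB mechanism $x'$ therefore gives the traders at most
$$C\sum_i\Big(\frac{s_i}{b_i}+x'(I_i)\Big)\le C\big((1-\theta)n+1\big).$$
So the two fractions are at least $\theta$ and at most $1-\theta+1/n$.

In both parts, take $n$ large and $\theta$ close to $1$. ∎

### The limits of burning money

**Theorem 3** ([BNS26]). *Let $\varepsilon>0$.*

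*(a) For some independent prior, the gains from trade of every WBB mechanism are less than an $\varepsilon$ fraction of the first best.*

*(b) For some correlated prior, the welfare of every WBB mechanism is less than an $\varepsilon$ fraction of the first best.*

By (1), the same bounds then hold for the traders' surplus and the traders' utility. The two parts have separate proofs in [BNS26]. We obtain both from one inequality, using the standard equal-revenue calculation.

*Proof.* Let $n\ge2$, let $0<\rho<1$, and put $b_k=4^{k-n}$ for $k=1,\dots,n$. We claim that every WBB mechanism satisfies
$$\sum_{k=1}^n x(\rho b_k,b_k)\le\frac4{3\rho}. \tag{3}$$

Write $y_k=x(0,b_k)$ and $p_k=p_B(0,b_k)$, and set $y_0=p_0=0$. Then
$$0\le\rho b_k\,x(\rho b_k,b_k)\le p_S(\rho b_k,b_k)\le p_S(0,b_k)\le p_k .$$
The last three inequalities are, in order, the seller's individual rationality, incentive compatibility for a seller of value $0$, and WBB.

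The buyer's incentive compatibility, or individual rationality when $k=1$, gives $p_k-p_{k-1}\le b_k(y_k-y_{k-1})$. Divide by $b_k$, sum over $k$, and use $b_{k+1}=4b_k$:
$$1\ge y_n\ge\sum_{k=1}^n\frac{p_k-p_{k-1}}{b_k}\ge\frac34\sum_{k=1}^n\frac{p_k}{b_k}\ge\frac{3\rho}4\sum_{k=1}^nx(\rho b_k,b_k).$$
This proves (3).

(a) Take $\rho=\frac12$ and apply Lemma 3 to the disjoint intervals $[b_k/2,b_k]$. The first best is at least $nC$. By (3), the gains from trade are at most $(1+\frac83)C<4C$.

(b) Take $\rho=n^{-1/2}$ and give the profile $(\rho b_k,b_k)$ probability $C/b_k$, where $C$ normalizes. The first best is $nC$. By (3), the welfare is at most $C\big(n\rho+\frac4{3\rho}\big)=\frac73\sqrt n\,C$.

In both parts, take $n$ large. ∎
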